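# An Efimov effect for equal-mass fermions at a Raman-induced Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-component fermions with contact interactions have no Efimov trimers unless their mass ratio exceeds 13.6. Here we prove that Raman dressing removes this restriction. At a Raman-induced Feshbach resonance, three atoms of one fermionic species form infinitely many bound states when the Raman coupling lies just below a critical value near 3.1 recoil energies. At the critical coupling the levels are denser than any geometric series: the binding energies obey $\ln(1/\varepsilon_n)\propto n/\ln n$, with a coefficient that we determine.

---

A pair of particles on the verge of binding can hold a third in infinitely many bound states, whose energies form a geometric series [1]. The Pauli principle opposes this Efimov effect. Two identical fermions and a third particle need a mass ratio above 13.6 to show it, and above 8.17 to bind at all [2]. Confining the identical fermions to planes or lines lowers the first number to 6.35 or 2.06 [3]. Other infinite towers are known, including the super Efimov states [4] and several recent ones produced by engineered densities of states [5], but these are sparser than geometric. Denser towers have been obtained from long-range pair forces [6].

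Williams *et al.* showed that an $s$-wave Feshbach resonance survives, at a shifted field, for fermions in a single Raman-dressed band [7]. The two-body theory of this resonance, including its dependence on the pair's momentum, was developed in Refs. [8]. Three-body studies of spin-orbit coupling have found universal and Borromean trimers in mixtures [9,10] and a generalized scaling law for bosons [11]. For isotropic coupling of one atom, the critical mass ratio was found to remain 13.6 [9].

In this paper, we show that the Raman-induced resonance supports an Efimov effect at mass ratio one, in three dimensions and without confinement. We also find a new law for the accumulation of the trimers. The treatment is analytic, and all decimals are evaluations or bounds of the closed forms given below.

We use the single-channel model of Ref. [7], with $\hbar=k_R=E_R=1$. Each atom has the Hamiltonian
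$$H_1=k^2+(2k_x+\delta/2)\sigma_z+2h\sigma_x,\qquad h=\Omega/4,$$
and singlet pairs have a zero-range interaction with scattering length $a$. In the laboratory frame the Raman term is a bounded potential. The three-body Hamiltonian is therefore a bounded perturbation of the self-adjoint, semibounded one of Ref. [12], and it needs no three-body parameter.

We take zero total quasimomentum and $\delta=0$, so the bands are $E_\pm=k^2\pm2\sqrt{k_x^2+h^2}$. A shift of $k_x$ carries all results over to any $\delta$, at total quasimomentum $-3\delta/4$. For $h<1$, three free atoms reach their lowest energy $E_3$ at momenta $\pm(t,t,-2t)$ along $x$, with $t$ found below. We tune $a$ to the Raman-induced resonance of the pair $(t,-2t)$, and let $N(\varepsilon)$ be the number of states below $E_3-\varepsilon$.

**Theorem.** *There are constants $3.06<\Omega_*<3.10$ and $0.478<\vartheta<0.490$ such that, for all $\Omega\le\Omega_*$ close enough to $\Omega_*$, $N(\varepsilon)$ is finite for $\varepsilon>0$ and diverges as $\varepsilon\to0$.*

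*(i) For $\Omega<\Omega_*$, the upper and lower limits of $N(\varepsilon)/|\ln\varepsilon|$ are positive and finite. Both are asymptotic to $\ln\ln[1/(\Omega_*-\Omega)]/2\pi\vartheta$ as $\Omega\to\Omega_*$.*

*(ii) At $\Omega=\Omega_*$,*
$$N(\varepsilon)\sim\frac{|\ln\varepsilon|\,\ln|\ln\varepsilon|}{2\pi\vartheta},\qquad\text{so that}\qquad \ln\frac1{\varepsilon_n}\sim\frac{2\pi\vartheta\,n}{\ln n}.\tag{1}$$

Two features of the dressed band are responsible. First, the resonant value of $1/a$ depends on the pair's momentum, which changes when the third atom recoils. At $\Omega_*$ this shift cancels the energy cost of recoil along one direction, to first order. Second, the two atoms at $t$ are heavier along $x$ than the atom at $-2t$. The attraction generated by repeated exchange can then overcome the Pauli repulsion.

Before turning to three atoms, we put the two-body problem in a form suited to estimates. For a pair with energy $E$, total momentum $\mathbf K$ and relative momentum $\mathbf k$, define
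$$z=Q^2=\frac{K_x^2}4,\quad R^2=z+h^2,\quad u=\frac{K^2}4-\frac E2,\quad s=\frac{k^2+u}2,\quad y^2=1-\frac{h^2}{s^2-z}.$$
The singlet couples to the $m=0$ triplet with strength $4k_x$. Eliminating the triplets gives the singlet propagator $G$ of Refs. [8]. A molecule exists when $1/a=F(u,z)$, where
$$G=\frac1{4\,[s-k_x^2/(sy^2)]},\qquad F=-\frac1{\pi^2}\int d^3k\Big(G-\frac1{2k^2}\Big).\tag{2}$$
Set $U(s)=2s-s^2y^2$. The pair threshold is $u_0(z)=\max_{s\ge R}U(s)$, and $F$ increases with $u$ for $u>u_0$. The resonance lies at $1/a=F_0(z)\equiv F(u_0,z)$.

We need only $0.765<h<0.774$. At a stationary point $s_0>R$ of $U$, put $\xi=hs_0/(s_0^2-z)$ and $\beta=h^2z/(s_0^2-z)^2$. Stationarity gives
$$\beta=\frac{\xi(\xi-h)}{1+h\xi},\quad s_0=\frac1{1+\beta},\quad z=\frac{s_0^2\beta}{\xi^2},\quad y^2(s_0)=\frac{1-h\xi^3}{1+h\xi},\quad \frac{du_0}{dz}=\xi^2,\tag{3}$$
with $h\le\xi<h^{-1/3}$. Writing $c=\sqrt{1+\xi^2}$ and using a dot for $d/d\xi$, we find
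$$\Lambda\equiv-\tfrac12U''(s_0)=1+\beta-\frac{4\xi(1-s_0)}h,\qquad \dot z=\frac{hs_0\Lambda}{\xi^2c^2}.\tag{4}$$
Here $-\dot\Lambda=\dot\beta(4\xi s_0^2/h-1)+4(1-s_0)/h>0$, and $\Lambda$ ends at the positive value $h^{-4/3}(5h^{2/3}-4)$. Thus $z(\xi)$ is increasing and concave, and $s_0$ is the unique maximum of $U$. For $z\ge z_c\equiv z(h^{-1/3})$ the maximum is at $s=R$, and $u_0=2R$.

For $z<z_c$ and $u>u_0$, consider the monic quartic $P(s)=(s^2-z)[u-U(s)]$. Its real roots must have $Q<|s|<R$, since otherwise $u$ would lie in the continuum. On $(-R,-Q)$, $U$ increases from $-2R$ to $+\infty$. On $(Q,R)$, $U$ starts at $+\infty$, ends at $2R$ and turns at most once, because $U'$ is concave for $s>Q$ and already vanishes at $s_0$. Hence $P$ has two real roots $s_\pm=\pm Q\cosh\omega_\pm$ and a complex pair $s_1,\bar s_1$, with $\nu={\rm Im}\,s_1>0$.

The transverse integral in Eq. (2) gives $\partial_uF=\pi^{-1}\int dk_x\,G|_{k_\perp=0}$. By residues this equals $-\frac i2\sum y\,ds/du$, summed over the four roots with $y=k_x/s$ and ${\rm Im}\,k_x>0$. Integrating,
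$$F={\rm Im}\int_R^{s_1}y\,ds+\frac12\sum_\pm\int_0^{\omega_\pm}J\,d\omega,\qquad J=\sqrt{h^2-z\sinh^2\omega},\tag{5}$$
where ${\rm Re}\,y>0$. There is no integration constant, because both sides are $\sqrt u+o(1)$ at large $u$. For small $g=u-u_0$ it follows that
$$F=F_0+C\sqrt g+O(g),\qquad \partial_uF\asymp g^{-1/2},\qquad C=y(s_0)/\sqrt\Lambda,\tag{6}$$
where $\asymp$ means that the ratio lies between positive constants.

At threshold $s_1=s_0$. The identities $P(\pm Q)=-h^2z$ then give $\omega_\pm=A\pm B$, with $\sinh A=\xi$ and $\sinh^2B=\beta$. Therefore
$$F_0=\frac12\int_{B-A}^{B+A}J\,d\omega=F_1-W,\qquad F_1=hA-\frac{zI}{4h},\qquad I=\xi c(1+2\beta)-A.\tag{7}$$
Here $I=\int_{B-A}^{B+A}\sinh^2\omega\,d\omega$, and $W=\sum_{n\ge2}W_n$ collects the positive terms of order $(z\sinh^2\omega)^n$ in the expansion of $h-J$.

We first locate the three-atom threshold. At a minimum of the free energy, the transverse momenta vanish and all three atoms share one value $V$ of $k_x(1-1/\sqrt{k_x^2+h^2})$. Three distinct momenta would be roots of $(k-V)^2(k^2+h^2)=k^2$. The roots of this quartic sum to $2V$, and the fourth, which belongs to the upper band, has modulus at most $|V|$. Zero total momentum thus forces $V=0$. That configuration is $(-\sqrt{1-h^2},0,\sqrt{1-h^2})$, and it is unstable along $(1,-2,1)$, as is $(0,0,0)$.

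The only minima are therefore $\pm(t,t,-2t)$. With $r=\sqrt{t^2+h^2}$ and $\rho r=\sqrt{4t^2+h^2}$, equality of the velocities gives
$$r=\frac{\rho+2}{3\rho},\qquad t^2=\frac{r^2(\rho^2-1)}3,\qquad h^2=\frac{r^2(4-\rho^2)}3.\tag{8}$$
The inverse masses $\frac12\partial_{k_x}^2E_-$ at $t$ and $-2t$ are $\mu_1=(\rho-1)^2$ and $\mu_2=(\rho-1)(\rho+2)/\rho^2$. We define
$$b=\frac{\mu_2}{\mu_1+\mu_2}=\cos\vartheta .$$
The constant in the theorem is the value of $\vartheta$ at $\Omega_*$.

A subscript $t$ will denote evaluation at $z_t=t^2/4$, so our resonance condition is $1/a=F_0(z_t)$. Suppose one lower-band atom, the spectator, has momentum $\mathbf p$, and the total energy is $E_3-\varepsilon$. The remaining pair has $z=p_x^2/4$ and
$$u-u_0=g_3(z)+\tfrac34p_\perp^2+\tfrac12\varepsilon,\qquad g_3=3z-\sqrt{4z+h^2}-\tfrac12E_3-u_0(z)\ge0.\tag{9}$$
Since $g_3$ has a double zero at $z_t$,
$$\xi_t^2=3-\frac2r,\qquad \gamma\equiv\tfrac12g_3''(z_t)=\frac2{r^3}-\frac{\xi_t}{\dot z_t}.$$
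The pair's inverse scattering amplitude is $D(\mathbf p)=F-1/a$. Put $\Delta=z_t-z$. For $p_\perp=\varepsilon=0$, Eq. (6) gives
$$D=C_t\sqrt\gamma\,(|\Delta|-\tau\Delta)+O(\Delta^2),\qquad \tau=\frac{F_0'(z_t)}{C_t\sqrt\gamma}.\tag{10}$$
We call $\tau$ the tilt of the resonance. The cancellation described above occurs at $\tau=1$.

| $\rho$ | $\Omega$ | $\xi_t$ | $\dot z_t$ | $\dot F_{1,t}$ | $C_t$ | $\gamma$ | $1/a$ | $\vartheta$ |
|---|---|---|---|---|---|---|---|---|
| 1.27 | 3.0624 | 0.8184 | 0.6109 | 0.4918 | 0.6242 | 1.8238 | 0.567 | 0.4897 |
| 1.26 | 3.0935 | 0.8252 | 0.6041 | 0.4969 | 0.6133 | 1.7518 | 0.577 | 0.4787 |

*Table I. Threshold parameters at two couplings that bracket $\Omega_*$.*

From now on $1.26\le\rho\le1.27$. Then $0.858<r<0.863$, $0.818<\xi_t<0.826$ and $0.026<\beta_t<0.0266$. For $h\le\xi\le\xi_t$, substitution in Eqs. (3), (4) and (7) gives
$$\begin{gathered}z<0.038,\quad s_0>0.974,\quad 0.48<\dot\beta<0.53,\quad \Lambda>0.91,\quad 1.3<-\dot\Lambda<1.9,\\ \dot z<0.83,\quad 0.59<\dot z_t<0.63,\quad \sinh\omega_+<1.051,\quad I<0.38,\quad \dot I<2.3,\quad \ddot I<8.\end{gathered}\tag{11}$$
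It follows that $1.7<\gamma<1.9$ and
$$-\ddot z/\dot z=2/\xi+2\xi/c^2+s_0\dot\beta-\dot\Lambda/\Lambda>5.$$
Also, $C$ decreases with $\xi$, since $-d\ln y^2(s_0)/d\xi>2.4$ while $-\dot\Lambda/\Lambda<2.1$. Thus $0.58<C_t\le C<0.65$.

To control $W$, note that $W_2<5\times10^{-5}$ and $W_{n+1}<0.08\,W_n$ at $\xi_t$. Substitute $\sinh(\omega-B)=\xi x$ and add the contributions of $\pm x$. Then $W_n$ is a positive combination of the functions $z^n\beta^i\xi^{2j+1}(1+\xi^2x^2)^{-1/2}$, with $i,j\le n$. Each is log-concave in $\xi$, and its logarithmic derivative $\kappa$ at $\xi_t$ obeys
$$0<\kappa\le 2n\dot\beta/\beta+1/\xi<42n.$$
With $d=\xi_t-\xi\ge0$, each is therefore at most its value at $\xi_t$ times $1-\kappa d+\kappa^2d^2/2$. Summing over $n$,
$$0<\dot W_t<0.005,\qquad W\le W_t-\dot W_t\,d+0.22\,d^2.\tag{12}$$

Table I and Eq. (12) give $\tau<0.96$ at $\rho=1.27$ and $\tau>1.002$ at $\rho=1.26$. We define $\Omega_*$ as the smallest coupling in this interval with $\tau=1$, and from now on take $\Omega\le\Omega_*$.

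In a second step, we show that $D>0$ away from $\mathbf p=\pm t\hat{\mathbf x}$, so that no atom-dimer continuum lies below $E_3$. For $z>z_t$ it suffices that $F_0$ increases. Let $J_\pm=J(\omega_\pm)$ and $\bar J=(J_++J_-)/2$. Differentiating Eq. (7) gives
$$\dot F_0\ge\frac{\bar J}c-\frac{z\xi c\dot\beta}{2\bar J}-\frac{\dot zI}{4J_+}.$$
On $\xi_t\le\xi\le1$ we have $z<0.104$, $\dot z<0.63$, $\dot\beta<0.65$, $I<0.92$ and $\bar J\ge J_+>0.56$. The right side then exceeds $0.39-0.09-0.26>0$. On $1\le\xi<h^{-1/3}$ we have $z<0.115$, $\dot z<0.19$, $\dot\beta<0.7$, $I<1.31$, $J_+>0.43$ and $\bar J>0.55$. It then exceeds $0.37-0.12-0.15>0$.

For $z\ge z_c$, both $s=k^2/2+R$ and $y$ increase with $z$ at fixed $\mathbf k$, so $F_0$ increases by Eq. (2). As an infimum of continuous functions, $F_0$ cannot drop on reaching $z_c$. This settles all $z>z_t$.

For $z<z_t$ we need three estimates. The first bounds the shift of the resonance. By Eq. (11),
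$$-\ddot F_1\le \frac{h\xi}{c^3}+\frac{2\dot z\dot I+z\ddot I}{4h}<1.65,$$
and Eqs. (11) and (12) give $\dot F_{0,t}>0.45$. The bound $-\ddot z/\dot z>5$ implies $\Delta\ge\dot z_t(d+2.5d^2)$. Hence
$$F_0(z_t)-F_0(z)\le\dot F_{0,t}\,d+1.05\,d^2\le F_0'(z_t)\,\Delta.\tag{13}$$

The second estimate bounds the error in Eq. (6). As $u$ increases from $u_0$, the real roots move toward $\pm Q$ at the rates
$$\Big|\frac{ds_\pm}{du}\Big|=\frac{Q\sinh^2\omega_\pm}{|s_\pm-s_1|^2(\cosh\omega_++\cosh\omega_-)}.$$
The root $s_+$ moves faster, because $\omega_+\ge\omega_-$ and $s_+$ is closer to $s_1$. The four roots sum to 2, so $s_r={\rm Re}\,s_1$ increases. Thus $|s_\pm-s_1|>0.69$, $|ds_\pm/du|<0.23$ and $ds_r/du<0.115$. The second term of Eq. (5) accordingly decreases at a rate below $h\tanh A/(2\cdot0.69^2)<0.52$.

For the first term of Eq. (5), integrate vertically from $s_r$ to $s_1$. On this path $|s^2-z|\ge s_0^2-z$, so ${\rm Re}\,y\ge y(s_0)$. Evaluating $P$ at $s_r$ gives
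$$\nu^2\Lambda_1=u-U(s_r)\ge g,\qquad \Lambda_1=\frac{(s_r-s_+)(s_r-s_-)}{s_r^2-z}.$$
The rates above give $d\ln\Lambda_1/du<0.7$, and $\Lambda_1=\Lambda$ at threshold. The first term is therefore at least $C\sqrt g\,(1-0.35g)$. Together,
$$F(u_0+g,z)\ge F_0(z)+C_t\sqrt g-0.6\,g\qquad(0\le g\le0.1).\tag{14}$$

The third estimate concerns the recoil energy. Since $\xi^2$ is convex in $z$, we have $g_3'''\le-24/r^5<-50$. Therefore
$$g_3\ge\gamma\Delta^2+\tfrac{25}3\Delta^3\ge\gamma\Delta^2(1+2\Delta)^2.$$
Insert this lower bound in Eq. (14) and use Eq. (13). For all $0\le z\le z_t$,
$$D\ge(1-\tau)C_t\sqrt\gamma\,\Delta+\sqrt\gamma\,(2C_t-0.7\sqrt\gamma)\Delta^2\ge(1-\tau)C_t\sqrt\gamma\,\Delta+0.2\,\Delta^2.\tag{15}$$

Transverse momentum, binding energy and promotion of the spectator to the upper band all increase $D$. So $D$ is bounded away from zero except in the lower band near $\pm t\hat{\mathbf x}$. Near $t\hat{\mathbf x}$ we use the coordinate
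$$\mathbf q=\big(\sqrt{\mu_1+\mu_2}\,(t-p_x),\ \sqrt2\,\mathbf p_\perp\big)=q\,\mathbf n,$$
and let $\theta$ be the angle between $\mathbf n$ and $\hat{\mathbf x}$. Equations (6), (9), (10) and (15) give, uniformly in $\Omega$,
$$D\asymp q\,(\theta^2+1-\tau+q)+\frac{\varepsilon}{q+\sqrt\varepsilon}.\tag{16}$$

We now reduce the three-body problem to a scale-invariant one, using the Skorniakov–Ter-Martirosian equation [13] and Sobolev's counting strategy [14]. Let $H_0$ be the free dressed Hamiltonian and $E=E_3-\varepsilon$. Any state of finite energy is a regular function $\phi$ plus $(H_0-E)^{-1}$ acting on contact sources. The sources are described by the spectator spinor $f(\mathbf p)$.

The expectation value of $H-E$ is $\langle\phi|H_0-E|\phi\rangle$ plus a positive multiple of $\langle f|D+X|f\rangle$. This is the decomposition of Ref. [12], with the bounded Raman term absorbed by the resolvent identity. The exchange kernel is
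$$X(\mathbf p,\mathbf p')=-\frac2{\pi^2}\langle S_{12}|(H_0-E)^{-1}|S_{23}\rangle,$$
where $S_{ij}$ is a singlet and atoms 3 and 1 have momenta $\mathbf p$ and $\mathbf p'$. Since $H_0-E>0$, $N(\varepsilon)$ equals the number of eigenvalues of $\mathcal K=D^{-1/2}XD^{-1/2}$ below $-1$.

We repeatedly use Weyl's inequality in the following form. A perturbation whose trace norm or squared Hilbert–Schmidt norm is $M$ changes such a count by $O(M)$, provided the level is moved by a fixed factor.

At large momenta, $D=\sqrt3\,p/2+O(1)$ and
$$X=\frac1{2\pi^2(p^2+p'^2+\mathbf p\cdot\mathbf p')}+O\big((p+p')^{-3}\big).$$
The corrections contribute Hilbert–Schmidt terms to $\mathcal K$. The leading part is the undressed operator, which is bounded below by $-[8/(\sqrt3\pi)-4/3]>-0.14$ (Proposition 3.1 of Ref. [12], for three equal masses). This region contributes $O(1)$ states.

At finite momenta, $X$ is singular only at the minima of the free energy. When both $\mathbf p$ and $\mathbf p'$ are near $t\hat{\mathbf x}$, its lower-band element is
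$$X=\frac{Z/\pi^2}{q^2+q'^2+2\,\mathbf q\circ\mathbf q'+\varepsilon}+O\Big(\frac1{q+q'}\Big),\qquad \mathbf q\circ\mathbf q'=b\,q_xq_x'+\tfrac12\mathbf q_\perp\cdot\mathbf q_\perp'.\tag{17}$$
Here $Z=2|\langle S|t,-2t\rangle|^2>0$, and the positive sign comes from the antisymmetry of the singlet.

By Eq. (16), $\int d\mathbf n/D$ is bounded by a constant times either $\ln(1/q)/q$ or $\ln(2+q/\sqrt\varepsilon)/(q+\sqrt\varepsilon)$. The first bound gives a uniformly bounded Hilbert–Schmidt norm to the remainder in Eq. (17) and to all nonsingular blocks of $\mathcal K$. It does the same for the block linking $t$ to $-2t$, where $\int d^3p'\,|X|^2=O(1/q)$. The second bound lets us discard $q<\sqrt\varepsilon$ and then drop $\varepsilon$ from Eq. (17), again with bounded Hilbert–Schmidt error. What remains is one copy of the leading kernel at each of $\pm t\hat{\mathbf x}$.

The count increases when $D$ is lowered and decreases when the range of $q$ is restricted. It is therefore enough to treat $D\propto q(\theta^2+e^{-L})$, with $x=\ln q$ in an interval of length $T$. Up to a constant factor, $\mathcal K$ then has the kernel
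$$\frac{w(\mathbf n)\,w(\mathbf n')}{2\cosh(x-x')+2\,\mathbf n\circ\mathbf n'},\qquad w=(\theta^2+e^{-L})^{-1/2},\qquad \|w\|^2\asymp L.\tag{18}$$

Finally we count the eigenvalues of Eq. (18). We claim that for $1/2<b<1$, the number below any fixed negative level is
$$\mathcal N=[1+o(1)]\,\frac{T\ln L}{2\pi\vartheta}\qquad\text{as } L\to\infty \text{ with } L=O(T).\tag{19}$$

Let $m(\mathbf n,\mathbf n')$ be the reciprocal of the denominator in Eq. (18). It is smooth in both directions, so
$$m(\mathbf n,\mathbf n')=m(\mathbf n,\hat{\mathbf x})+m(\hat{\mathbf x},\mathbf n')-m(\hat{\mathbf x},\hat{\mathbf x})+O\big(\theta\theta'e^{-|x-x'|}\big).$$
Since $w\theta\le1$, the last term contributes a squared Hilbert–Schmidt norm $O(T)$. Next we make the other terms periodic in $x$. This adds smooth, exponentially decaying Hankel kernels at the ends of the interval, with trace norm $O(\|w\|^2)$. Both steps change the count by $O(T)$, which is negligible in Eq. (19).

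The periodic operator is diagonal in the wave number $\eta\in2\pi\mathbb Z/T$. Define
$$M_\eta(\cos\varphi)=\int\frac{e^{i\eta x}\,dx}{2\cosh x+2\cos\varphi}=\frac{\pi\sinh\eta\varphi}{\sin\varphi\,\sinh\pi\eta}.$$
Each block is the rank-two operator $\alpha|w\rangle\langle w|+|w\rangle\langle v|+|v\rangle\langle w|$, with
$$\alpha=M_\eta(b)\asymp e^{-(\pi-\vartheta)|\eta|},\qquad v=w\,[M_\eta(b\cos\theta)-M_\eta(b)].$$

Let $v_\perp$ be the part of $v$ orthogonal to $w$. Both $\|v\|$ and $\|v_\perp\|$ equal $e^{-\vartheta|\eta|+o(|\eta|)}$, uniformly in $L$. For the upper bound, $v/w=O(\theta^2(1+|\eta|)e^{-\vartheta|\eta|})$. For the lower bound, $v/w\asymp e^{-\vartheta|\eta|}$ within $1/|\eta|$ of $\theta=\pi$, whereas $v/w=O(e^{-\pi|\eta|/2})$ for $\pi/4<\theta<\pi/2$. Since $w\asymp1$ in both regions, no multiple of $w$ approximates $v$ in both.

The two eigenvalues of a block have product $-\|w\|^2\|v_\perp\|^2$, and the positive one is at most $\alpha\|w\|^2+2\|w\|\|v\|$. As $\alpha>0$, the negative one satisfies
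$$\frac{\|v_\perp\|^2}{\alpha+2\|v\|/\|w\|}\le|\lambda_-|\le2\|w\|\,\|v\|.\tag{20}$$
The effective masses enter here. The condition $b>1/2$ means $\vartheta<\pi/3$, so $\|v_\perp\|^2/\alpha=e^{(\pi-3\vartheta)|\eta|+o(|\eta|)}$ grows without bound.

By Eq. (20), $|\lambda_-|$ exceeds any fixed level for $|\eta|$ between a constant and $[1-o(1)]\ln L/2\vartheta$. It falls below that level for $|\eta|>[1+o(1)]\ln L/2\vartheta$. Counting the allowed wave numbers proves Eq. (19).

It remains to choose $L$. For an upper bound on $N$, Eq. (16) allows $e^{-L}=1-\tau+\varepsilon^{1/3}$ on the whole range $q>\sqrt\varepsilon$. For a lower bound we restrict to $\sqrt\varepsilon\,e^{L/2}<q<e^{-L}$. There we take $e^{-L}=1-\tau$ if $\tau<1$, and $L=|\ln\varepsilon|/\ln|\ln\varepsilon|$ if $\tau=1$.

In every case $T\sim|\ln\varepsilon|/2$, and $N$ is bounded above and below by the corresponding $2\mathcal N+O(1)$. At $\tau=1$ both choices have $\ln L\sim\ln|\ln\varepsilon|$, which proves (ii). For $\tau<1$ both have $L\to\ln[1/(1-\tau)]$. Since $\tau$ is analytic and nonconstant in $\Omega$, $1-\tau$ vanishes as a power of $\Omega_*-\Omega$, which proves (i). ∎

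In summary, a Raman-induced Feshbach resonance can bind three equal-mass fermions into infinitely many trimers, whose energies involve no three-body parameter. They are bound at fixed total quasimomentum, although states of other quasimomenta lie lower. For $^{40}$K with the lasers of Ref. [7], the required scattering length is about $0.21\ \mu$m. Any finite number of the trimers survives sufficiently small changes of $\Omega$, $\delta$ and $a$, because they are isolated eigenvalues. The proof does not give the width of the window below $\Omega_*$ or the deepest binding energy. The double logarithms suggest that both are very small, and we have not included trapping, photon scattering or decay to deep molecules.
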